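\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\theoremstyle{definition}
\newtheorem{eg}{Example}
\def\d{\mathrm{d}}
\def\E{\mathbb{E}}
\def\F{\mathcal{F}}
\DeclareMathOperator{\cp}{cap}

\begin{document}
\title{Exact First-Order Conditions for\\ Persuasion and Optimal Stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal releases information to an agent who decides when to stop and what to do. Koh, Sanguanmoo and Zhong give a first-order condition for this problem that is sufficient, and nearly necessary under a constraint qualification with finitely many states and a compact horizon. We prove a necessary and sufficient condition. It allows any standard Borel state space, a finite or infinite horizon and discontinuous payoffs for the principal, and it needs no constraint qualification. We then show that, with finitely many states, finitely many actions or linear utility, and with a strictly impatient agent and payoffs smooth in time, every optimal multiplier is absolutely continuous and solves one scalar linear differential equation. Without a restriction on dimension, the multiplier can be a Cantor-type function even when payoffs are Lipschitz in time.
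\end{abstract}

\noindent\textbf{Keywords:} dynamic persuasion, optimal stopping, dual attainment, transversality\\
\textbf{JEL Classification:} C61, D82, D83

\section{Introduction}

An investor who follows a central bank's stress tests waits only as long as the expected news is worth the delay. Whoever controls the news therefore influences both what he does and when he does it. \citet{ksz}, henceforth KSZ, analyze this problem by attaching a multiplier to the agent's incentive to wait at each date. Their main result, Theorem~1, shows that an obedient policy is optimal if it concavifies a multiplier-adjusted payoff and satisfies complementary slackness. In applications they find the multiplier from a differential equation.

Three things separate this method from a full characterization. First, the converse is only ``near-necessary.'' Its proof lets the subgradient of the agent's utility vary with the belief at which the condition is evaluated, whereas verification needs one subgradient per date. Second, the converse assumes finitely many states, a compact horizon, a strictly positive value of information at every date, and a principal's payoff that is upper semicontinuous and equicontinuous in time. For a continuum of states, KSZ prove only sufficiency. Third, duality delivers a measure. A differential equation cannot detect its atoms or its singular continuous part, so the equation might miss the true multiplier.

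\textbf{Outline of contribution.} We address all three.

\textit{An exact characterization.} Theorem~\ref{thm:foc} gives a necessary and sufficient condition for a general state space and horizon. The multiplier prices pairs of a date and a deviating action, and is only locally finite. A transversality condition takes the place of the constraint qualification. Two continuity hypotheses remain. Both are implied by the continuity assumption of KSZ in their model, and neither can be deleted. With finitely many states and strictly valuable information both hold automatically, so the principal's payoff may be any bounded Borel function.

\textit{The multiplier equation.} Theorem~\ref{thm:ode} concerns a strictly impatient agent and payoffs that are Lipschitz in time. Between date zero and the last stopping date the multiplier has no atoms. If the agent's payoffs have finite rank, it is absolutely continuous. With smooth payoffs it then solves a linear equation whose coefficients are read off the policy. Proposition~\ref{prop:cantor} shows that absolute continuity can fail at infinite rank.

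\textit{Applications.} We supply the converse to the linear-persuasion condition of KSZ (their Theorem~5). We also bound the persuasion window under time-risk aversion without the regularity hypothesis of their Theorem~4.

\subsection{Related literature}

\paragraph{Dynamic information design.} The program, the Lagrangian and the form of the first-order condition are due to KSZ, who build on \citet{ks}. \citet{sz} study a related program over distributions of stopping states and times.

\paragraph{Static duality.} Concavification is due to \citet{am} and \citet{kg}. Optimal prices are known to exist under regularity conditions for linear persuasion \citep{dm,dizdar}, and for Lipschitz objectives on compact state spaces \citep{dk}. \citet{bprs} obtain integrable prices in weak optimal transport with semicontinuous costs. Our Assumption~\ref{ass:B} is a relaxed form of their condition~(C), and extracting a limiting price from convex combinations is standard in that literature. To treat Borel objectives we adapt the capacitability argument of \citet{kellerer}.

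\paragraph{Multipliers in dynamic problems.} \citet{rustichini} studies when multipliers on infinitely many incentive constraints can be represented by a sequence. For state-constrained control, \citet{hager} derives regularity of multipliers from coercivity and independence of the active constraints. Neither property is available here. We instead combine a rank argument with a reverse maximal inequality, in the spirit of \citet{stein}.

\section{The Framework}

\subsection{Model}

\paragraph{Primitives.} The state space $\Theta$ is standard Borel, with prior $\mu_0$. We write $\phi\cdot\mu=\int\phi\,\d\mu$. Time is $T=[0,\overline T]$ or $T=[0,\infty)$. Actions $\alpha$ lie in a compact metric space $A$. The agent's payoff $u(\theta,\alpha,t)$ is Borel in $\theta$ and continuous in $(\alpha,t)$. His indirect utility
\[
U(\mu,t):=\max_{\alpha\in A}u(\alpha,t)\cdot\mu
\]
is defined for every finite measure $\mu\ge0$ and is assumed nonincreasing in $t$. The principal's payoff $V:\Delta(\Theta)\times T\to\mathbb R$ is Borel. The supremum $M(t)$ of $|u|+|V|$ over dates up to $t$ is finite for each $t$.

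\paragraph{Relation to KSZ.} Their model has finite $\Theta$, an arbitrary action set, payoffs bounded by some $B$, and continuous $U$. It is a special case of ours: the action set $A=[-B,B]^\Theta$ with
\[
u(\theta,\alpha,t)=\alpha_\theta-\max_{\mu\in\Delta(\Theta)}\{\alpha\cdot\mu-U(\mu,t)\}
\]
generates the same $U$. This $u$ is uniformly Lipschitz in $t$ whenever $U$ is.

\subsection{The relaxed problem}

A \emph{plan} is a distribution $f$ of a stopping belief $\mu$ and a stopping date $y$ such that $\int\mu\,\d f=\mu_0$ and $\int M(y)\,\d f<\infty$. The second requirement is vacuous for bounded payoffs. Let $\F_t$ be the set of plans with $y\le t$ almost surely, and let $m_t:=\int_{y>t}\mu\,\d f$. Define
\[
D(\mu,y;\alpha,s):=U(\mu,y)-u(\alpha,s)\cdot\mu,\qquad
g_f(\alpha,s):=\int_{y>s}D(\mu,y;\alpha,s)\,\d f .
\]
Thus $g_f(\alpha,s)$ is the agent's loss from taking $\alpha$ at date $s$ when told to wait. Note that $D\ge0$ whenever $y\le s$. A plan is \emph{obedient} if $g_f\ge0$, that is, if $\int_{y>s}U\,\d f\ge U(m_s,s)$ for all $s$. The principal solves
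\begin{equation}
W:=\sup\Big\{\int V\,\d f:\ f\text{ is an obedient plan}\Big\}.\tag{R}\label{R}
\end{equation}
KSZ show that in their settings \eqref{R} is equivalent to designing a belief martingale. All our results concern \eqref{R}. We assume $W<\infty$, as is the case whenever an optimal plan exists.

\subsection{Strong duality and the exact characterization}

The value of full information, $I(t):=\int U(\delta_\theta,t)\,\d\mu_0-U(\mu_0,t)\ge0$, is continuous. KSZ assume $I>0$ on $T$, and in that case we put $T^*:=T$. Otherwise let $t^*$ be the first zero of $I$, and put $T^*:=[0,t^*)\cup\{0\}$. The symbol $\lim_t$ denotes the limit as $t$ increases through $T^*$. If $T^*$ has a largest element, it denotes the value there.

\begin{ass}[No jump at the horizon]\label{ass:A}
Every obedient plan $f$ satisfies\/ $\liminf_t\int V(\mu,y\wedge t)\,\d f\ge\int V\,\d f$.
\end{ass}

\begin{ass}[Rare states can be discarded]\label{ass:B}
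For every $(\mu,t)$ and $\epsilon>0$ there is $\eta>0$ such that every Borel set $K$ with $\mu(K)>1-\eta$ carries a belief $\nu\le(1+\epsilon)\mu$ with $V(\nu,t)\ge V(\mu,t)-\epsilon$.
\end{ass}

\begin{lem}\label{lem:prim}
Assumption~\ref{ass:A} holds if every obedient plan stops in $T^*$ almost surely, in particular if $I>0$ on $T$. In the model of KSZ it also holds if each $V(\mu,\cdot)$ is left-continuous at $t^*$. Assumption~\ref{ass:B} holds if each $V(\cdot,t)$ is lower semicontinuous in total variation or is an arbitrary function of finitely many bounded moments. In particular, it holds if $\Theta$ is finite.
\end{lem}

A \emph{multiplier} is a Borel measure $\lambda\ge0$ on $A\times T^*$ that is finite on compact sets. Put
\begin{gather*}
\Lambda(t):=\lambda(A\times[0,t)),\qquad b_t:=\int_{A\times[0,t)}u(\alpha,s)\,\d\lambda,\\
l_\lambda(\mu,t):=V(\mu,t)+\Lambda(t)U(\mu,t)-b_t\cdot\mu .
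\end{gather*}
We also write $\Lambda$ for the time marginal of $\lambda$. Let $c(s):=-U(\mu_0,s)$ and $Q(s):=\exp(-\int_0^s\d c/I)$. For $0<t\in T^*$, let $f^t\in\F_t$ reveal the state at an independent date that exceeds each $s<t$ with probability $Q(s)$.

\begin{lem}[Strong duality]\label{lem:dual}
Under Assumption~\ref{ass:A},
\[
W=\min_\lambda\ \sup_{t\in T^*}\ \sup_{f\in\F_t}\int l_\lambda\,\d f .
\]
Every minimizer satisfies, for $0<t\in T^*$,
\begin{equation}
\Lambda(t)\le\frac{W-\int V\,\d f^t}{I(t)Q(t)}.\label{bound}
\end{equation}
\end{lem}

A \emph{price} is a Borel function $a:\Theta\to(-\infty,\infty]$ that is bounded below and $\mu_0$-integrable. A pair $(a,\lambda)$ is \emph{dual feasible} if
\[
l_\lambda(\mu,t)\le a\cdot\mu\qquad\text{for all }(\mu,t)\in\Delta(\Theta)\times T^*.
\]
It is a \emph{certificate} if in addition $a\cdot\mu_0=W$. The shadow cost of the tail of a plan, net of its shadow benefit, is
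\[
R_f(t):=\int_{y\ge t}\big[(a+b_t)\cdot\mu-V(\mu,y)-\Lambda(t)U(\mu,y)\big]\,\d f .
\]

\begin{thm}[Exact first-order characterization]\label{thm:foc}
Under Assumptions~\ref{ass:A} and~\ref{ass:B}, a certificate exists. An obedient plan $f$ solves \eqref{R} if and only if some dual feasible pair satisfies
\begin{gather}
l_\lambda(\mu,y)=a\cdot\mu\quad\text{for $f$-almost every $(\mu,y)$ with $y\in T^*$},\tag{FOC}\label{FOC}\\
g_f=0\quad\lambda\text{-almost everywhere},\tag{CS}\label{CS}\\
\lim\nolimits_tR_f(t)=0.\tag{TVC}\label{TVC}
\end{gather}
If $f$ is optimal, these pairs are exactly the certificates, and for each of them $R_f=0$ on all of $T^*$.
\end{thm}

These three results are proved in Appendix~\ref{app:A}. To compare with KSZ, write $\lambda=\pi_s(\d\alpha)\,\Lambda(\d s)$ and $\gamma_s:=\int u(\alpha,s)\,\pi_s(\d\alpha)$. Then \eqref{CS} says that, for $\Lambda$-almost every $s$, obedience binds and $\gamma_s$ is a subgradient of $U(\cdot,s)$ at $m_s$. So $l_\lambda$ is their derivative of the Lagrangian, with a single measurable selection that serves all optimal plans at once.

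Condition \eqref{TVC} follows from \eqref{FOC} whenever $f\in\F_t$ for some $t\in T^*$. Under the assumptions of KSZ it is therefore redundant, and $\lambda$ is finite. With $T=\{0\}$, the theorem gives optimal prices for static persuasion with any bounded Borel objective that satisfies Assumption~\ref{ass:B}.

\subsection{The multiplier equation}

\begin{ass}[Lipschitz payoffs and strict impatience]\label{ass:C}
For each $t_1\in T^*$ there are $L,\kappa>0$ such that all $u(\theta,\alpha,\cdot)$ and $V(\mu,\cdot)$ are $L$-Lipschitz on $[0,t_1]$, and $U(\mu,s)-U(\mu,t)\ge\kappa(t-s)$ for all beliefs $\mu$ and $s\le t\le t_1$.
\end{ass}

Payoffs have \emph{finite rank} if, for some $n$ and every $t$, the functions $\{u(\cdot,\alpha,t):\alpha\in A\}$ span a space of dimension at most $n$. This holds if $\Theta$ is finite, if $A$ is finite, or if $u$ is affine in a finite-dimensional state.

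Given $f$, let $F$ be the law of the stopping date and $F'$ the density of its absolutely continuous part. Put $\bar t:=\sup\{t\in T^*:f(y>t)>0\}$, with $\sup\emptyset=0$. For $t<\bar t$, the hazard rate is $q(t):=F'(t)/f(y>t)$ and the continuation belief is $\widehat\mu_t:=m_t/f(y>t)$. A dot denotes a time derivative.

\begin{thm}[Regularity of the multiplier]\label{thm:ode}
Suppose Assumption~\ref{ass:C} holds. Let an obedient plan $f$ and a dual feasible pair $(a,\lambda)$ satisfy \eqref{FOC} and \eqref{CS}.
\begin{enumerate}
\item[(a)] $\Lambda$ is continuous on $(0,\bar t)$.
\item[(b)] If payoffs have finite rank, $\Lambda$ is locally absolutely continuous on $(0,\bar t)$.
\item[(c)] Suppose $\dot V$ and $\dot U$ exist, and $\dot U$ is jointly continuous when beliefs carry the total variation metric. Then for Lebesgue-almost every $t\in(0,\bar t)$,
\begin{equation}
\dot U(\widehat\mu_t,t)\,\Lambda'(t)=q(t)\,\E_f\big[\dot V(\mu,t)+\Lambda(t)\dot U(\mu,t)\,\big|\,y=t\big].\tag{ODE}\label{ODE}
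\end{equation}
\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{app:B}. Nothing is assumed about the shape of the plan or about smoothness in beliefs. Equation \eqref{ODE} is linear with locally integrable coefficients, and it involves neither the price nor the subgradients. Under (b) and (c), a candidate plan therefore determines $\Lambda$ on $(0,\bar t)$ up to the single number $\Lambda(0+)$. If no value of that number extends to a certificate, Theorem~\ref{thm:foc} shows that the candidate is not optimal. In the $\ell$-targeting stage of the binary model of KSZ, $\dot U=-1$, $q=1$ and $\dot V=h_\ell'$, which gives their equation $\Lambda'=\Lambda-h_\ell'$.

\section{Application 1: Linear Persuasion}

Let $\Theta=[0,1]$, let $u$ be affine in $\theta$, and let $V$ depend on the belief only through its mean $x$. Then $l_\lambda$ is a function of $(x,t)$. The condition of KSZ for this model uses a convex function of the mean. It is also necessary, with no continuity of $V$ in $x$.

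\begin{prop}\label{prop:linear}
Under Assumption~\ref{ass:A}, an obedient plan $f$ is optimal if and only if there are a multiplier $\lambda$ and a convex, $\mu_0$-integrable $\Gamma:[0,1]\to(-\infty,\infty]$ such that
\begin{enumerate}
\item[(i)] $l_\lambda(x,t)\le\Gamma(x)$ on $[0,1]\times T^*$, with equality $f$-almost everywhere on $\{y\in T^*\}$;
\item[(ii)] $\int\Gamma(x)\,\d f=\int\Gamma\,\d\mu_0$;
\item[(iii)] \eqref{CS} and \eqref{TVC} hold with $a=\Gamma$.
\end{enumerate}
\end{prop}

The proof is in Appendix~\ref{app:C}. Integrability makes $\Gamma$ finite on $(0,1)$ when the prior has full support.

\section{Application 2: Time-Risk Aversion}

KSZ bound the window in which the agent stops when payoffs are concave in time. They assume that the multiplier and the continuation belief behave regularly near the last stopping date. The identity $R_f=0$ makes this unnecessary. Let $\overline J_V(t)$ and $\underline J_V(t)$ be the supremum and infimum of $\dot V(\cdot,t)$ over beliefs, and define $\overline J_U$ and $\underline J_U$ likewise.

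\begin{prop}\label{prop:window}
Suppose Assumptions~\ref{ass:A} and~\ref{ass:B} hold, and $U,V$ are differentiable and concave in time. Let $f$ be optimal, and let $s<t$ in $T^*$ satisfy
\[
f(y\le s)>0,\qquad\overline J_V(t)<\underline J_V(s),\qquad\overline J_U(t)\le\underline J_U(s).
\]
Then $f(y>t)=0$.
\end{prop}

The proof is in Appendix~\ref{app:C}.

\section{Limits of the Characterization}

\begin{eg}[Unbounded multipliers and transversality]\label{eg:disc}
There are two equally likely states, and the agent earns $e^{-t}$ for guessing correctly at date $t$. Let $T=[0,\infty)$ and $V=-e^{-\rho t}$ with $\rho>0$. Let $f$ reveal the state at an independent exponential date with mean one. Then $g_f\equiv0$ and $\int V\,\d f=-1/(1+\rho)$. For $k\ge0$, split $\lambda$ equally between the two actions and set
\[
\Lambda(t)=\frac{2\rho}{1+\rho}e^{(1-\rho)t}+ke^{2t}\quad(t>0),\qquad a\equiv-\frac1{1+\rho}+\frac k2 .
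\]
Differentiation gives $l_\lambda(\delta_\theta,t)=a$ for all $t>0$, and $l_\lambda$ is smaller elsewhere. Whenever $\Lambda$ is nondecreasing, the pair is thus dual feasible and satisfies \eqref{FOC} and \eqref{CS}. Identity \eqref{gap} below gives $R_f\equiv k/2$.

If $\rho=2$ and $k=1$, then $\Lambda$ is increasing but $f$ is not optimal. Revealing the state at date $\log2$ is obedient and yields $-1/4>-1/3$. So \eqref{TVC} cannot be omitted.

If $\rho<1$, then $k=0$ gives a certificate, which attains the bound \eqref{bound} at every date. By \eqref{contact} below, every certificate has $\Lambda(t)\ge\rho e^{(1-\rho)t}$ for almost all $t$, so none is finite. The time change $t\mapsto1-e^{-t}$ turns this into a problem on $[0,1]$ with continuous payoffs, in which $I$ vanishes only at the last date. Finite multipliers therefore do not suffice once the constraint qualification of KSZ is dropped.\footnote{The example also shows why \eqref{FOC} is stated almost everywhere. Both points $(\delta_\theta,0)$ lie in the closed support of $f$, but $l_\lambda(\delta_\theta,0)=-1<W$.}
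\end{eg}

\begin{eg}[Assumption~\ref{ass:A} cannot be deleted]
Take two equally likely states, $T=[0,1]$, $U=(1-t)|2\mu-1|$ and $V=\mathbf 1\{t=1\}$, so that $T^*=[0,1)$. Immediate stopping satisfies all three conditions with $a=0$ and $\lambda=0$. Yet silence until date~$1$ is obedient and strictly better.
\end{eg}

\begin{eg}[Assumption~\ref{ass:B} cannot be deleted]
Let $\Theta=\{1,2,\dots\}$, $\mu_0(n)=2^{-n}$ and $V=\mathbf 1\{\mu=\nu\}$, where $\nu(n)\propto n^{-2}$. No plan gives $\nu$ positive probability, so $W=0$. Dual feasibility at date~$0$ requires $a\ge0$ and $a\cdot\nu\ge1$. Hence $a\cdot\mu_0>0$, and there is no certificate.
\end{eg}

The rank condition in Theorem~\ref{thm:ode}(b) cannot be deleted either.

\begin{prop}\label{prop:cantor}
There is a problem on $T=[0,1]$ with $I>0$ that satisfies Assumptions~\ref{ass:A}--\ref{ass:C} and has an optimal plan with $\bar t=1$, in which every certificate has the same nonconstant, continuous, singular $\Lambda$.
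\end{prop}

The construction is in Appendix~\ref{app:C}.

\section{Conclusion}

Under two weak continuity conditions, concavification, complementary slackness and transversality characterize optimal persuasion of an agent who chooses when to stop. For a strictly impatient agent and finite-rank payoffs that are smooth in time, the multiplier solves one linear differential equation. The method can therefore reject a candidate policy as well as confirm one. Finding the candidate remains a separate task, and with a merely Borel payoff an optimal plan need not exist, although a certificate does.

\appendix

\section{Strong Duality and the First-Order Characterization}\label{app:A}

\subsection{Proof of Lemma \ref{lem:prim}}

The first claim follows from dominated convergence. For the second, let $\alpha^*$ be optimal at $(\mu_0,t^*)$ and let $f$ be obedient. Since $I(t^*)=0$, this action is optimal at date $t^*$ in $\mu_0$-almost every state, and hence at $f$-almost every belief. Thus
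\[
0\le g_f(\alpha^*,t^*)=\int_{y>t^*}[U(\mu,y)-U(\mu,t^*)]\,\d f,
\]
so $U(\mu,y)=U(\mu,t^*)$ almost everywhere on $\{y\ge t^*\}$. In KSZ, $V(\mu,t)$ is the principal's best payoff among the agent's optimal choices of an action and a date no earlier than $t$. When $U(\mu,y)=U(\mu,t^*)$, every choice that is optimal from $y$ is optimal from $t^*$. Hence $V(\mu,y)\le V(\mu,t^*)=\lim_tV(\mu,t)$, and dominated convergence applies again.

For Assumption~\ref{ass:B}, take $\nu=\mu(\cdot\mid K)$ in the semicontinuous case. In the moment case, let $e$ be a vector of bounded functions that form an orthonormal basis in $L^2(\mu)$ of the span of the moments and the constant~$1$. Put
\[
z=\Big(\int_Kee^\top\d\mu\Big)^{-1}\int_{\Theta\setminus K}e\,\d\mu,\qquad\d\nu=\mathbf 1_K(1+z^\top e)\,\d\mu .
\]
As $\mu(K)\to1$, the matrix tends to the identity and $z\to0$, so $0\le\nu\le(1+\epsilon)\mu$ eventually. Also $\int e\,\d\nu=\int e\,\d\mu$, so $\nu$ is a belief with the same moments as $\mu$.\qed

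\subsection{Proof of Lemma \ref{lem:dual}}

For every plan $f$ and $t\in T^*$, Fubini's theorem gives
\begin{equation}
\int_{A\times[0,t)}g_f\,\d\lambda=\int\big[\Lambda(y\wedge t)U(\mu,y)-b_{y\wedge t}\cdot\mu\big]\,\d f.\label{fubini}
\end{equation}
If $f\in\F_t$, then $g_f$ vanishes from date $t$ on, and so $\int l_\lambda\,\d f=\int V\,\d f+\int g_f\,\d\lambda$.

\emph{Step 1: weak duality.} Let $f$ be obedient. By \eqref{fubini} and the monotonicity of $U$,
\[
\int l_\lambda(\mu,y\wedge t)\,\d f\ge\int V(\mu,y\wedge t)\,\d f.
\]
The law of $(\mu,y\wedge t)$ lies in $\F_t$. By Assumption~\ref{ass:A}, the double supremum is at least $W$ for every $\lambda$.

\emph{Step 2: a strictly obedient plan.} Let $s<t\in T^*$. Since $-I\,\d Q=Q\,\d c$,
\begin{align*}
\min_\alpha g_{f^t}(\alpha,s)&=\int_{y>s}\big[I(y)-c(y)+c(s)\big]\,\d f^t\\
&=I(t)Q(t)-\int_s^tI\,\d Q-\int_s^tQ\,\d c=I(t)Q(t)>0.
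\end{align*}
Hence $\int l_\lambda\,\d f^t\le W$ implies \eqref{bound}.

\emph{Step 3: a finite horizon.} Fix $0<t\in T^*$. We use the Lagrange multiplier theorem \citep[\S8.3, Theorem~1]{luen}. It says that a concave program with finite value has a positive continuous linear multiplier if some point maps into the interior of the constraint cone. Apply it to the affine map $f\mapsto g_f$ from $\F_t$ to the bounded functions on $A\times[0,t)$ with the supremum norm. By Step~2 there is a positive functional $\xi$ with
\[
\int V\,\d f+\xi(g_f)\le W\qquad\text{for all }f\in\F_t .
\]
By the Riesz theorem, there is a finite measure $\lambda^t$ on $A\times[0,t]$ with $\int\phi\,\d\lambda^t=\xi(\phi|_{A\times[0,t)})$ for every continuous $\phi$.

For fixed $(\mu,y)$, the function $(\alpha,s)\mapsto\mathbf 1\{s<y\}D(\mu,y;\alpha,s)$ is lower semicontinuous, because $D(\mu,y;\alpha,y)\ge0$. By Fatou's lemma $g_f$ is lower semicontinuous. It is bounded, so it is the increasing limit of continuous functions $\phi_k$ on $A\times[0,t]$. Thus $\int g_f\,\d\lambda^t=\lim_k\xi(\phi_k)\le\xi(g_f)$, and $\int l_{\lambda^t}\,\d f\le W$ on $\F_t$. This completes the proof if $T^*$ has a positive largest element. If $T^*=\{0\}$, take $\lambda=0$.

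\emph{Step 4: the limit.} Otherwise take $t_n\uparrow\sup T^*$. Each $\lambda^{t_n}$ satisfies \eqref{bound} for $t\le t_n$, so a subsequence converges vaguely on $A\times T^*$ to a multiplier $\lambda$. For $f\in\F_t$, the function $g_f$ is bounded, lower semicontinuous and compactly supported. It becomes nonnegative after adding a compactly supported continuous function. Hence $\int g_f\,\d\lambda\le\liminf_n\int g_f\,\d\lambda^{t_n}$ along the subsequence, and $\int l_\lambda\,\d f\le W$.\qed

\subsection{Existence of prices}

Let $X$ be standard Borel, and let $x\mapsto\mu_x\in\Delta(\Theta)$ and $h:X\to[0,\infty)$ be Borel. Say that a Borel function $a:\Theta\to[0,\infty]$ \emph{covers} $E\subset X$ if, for every $\epsilon>0$, there is a Borel set $K$ with $\mu_0(K)>1-\epsilon$ such that
\[
a\cdot\mu_x\ge h(x)\quad\text{whenever }x\in E\text{ and }\mu_x(K)=1 .
\]
We call $K$ a \emph{witness} with error $\epsilon$.

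\begin{lem}\label{lem:price}
Suppose $\int h\,\d\rho\le w<\infty$ for every finite measure $\rho\ge0$ on $X$ with $\int\mu_x\,\d\rho\le\mu_0$. Then some $a$ with $a\cdot\mu_0\le w$ covers $X$.
\end{lem}

\begin{proof}
Let $\cp(E)$ be the infimum of $a\cdot\mu_0$ over covers of $E$.

\emph{Step 1: if $E_n\uparrow E$ and $\cp(E_n)\le w'<\infty$ for all $n$, then $E$ has a cover with $a\cdot\mu_0\le w'$.} Choose covers $a_n$ of $E_n$ with $a_n\cdot\mu_0\le w'+1/n$. Every sequence of nonnegative random variables has finite convex combinations $\tilde a_n\in\operatorname{conv}(a_n,a_{n+1},\dots)$ that converge almost surely in $[0,\infty]$ \citep[Lemma~A1.1]{ds}. Intersecting witnesses shows that $\tilde a_n$ covers $E_n$. Put $a=\liminf_n\tilde a_n$. Then $a\cdot\mu_0\le w'$ by Fatou's lemma.

Given $\epsilon$, Egorov's theorem provides $K_0$ with $\mu_0(K_0)>1-\epsilon/2$ on which these functions are finite and converge uniformly. Let $K_n$ be a witness for $\tilde a_n$ with error $2^{-n-1}\epsilon$, and let $K=\bigcap_{n\ge0}K_n$. If $x\in E$ and $\mu_x(K)=1$, then $a\cdot\mu_x=\lim_n\tilde a_n\cdot\mu_x\ge h(x)$. So $a$ covers $E$.

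\emph{Step 2: compact sets.} Without changing the Borel sets, give $\Theta$ a compact metric, and give $X$ a complete separable metric under which $h$ is continuous and $x\mapsto\mu_x$ is weakly continuous \citep[Theorems~15.6 and~13.11]{kechris}. Let $Z\subset X$ be compact and nonempty, and let $w'>w$. We claim that some continuous $a\ge0$ with $a\cdot\mu_0\le w'$ satisfies $a\cdot\mu_x>h(x)$ on $Z$.

If not, the convex set of the functions $x\mapsto a\cdot\mu_x-h(x)$ misses the open cone of strictly positive functions in $C(Z)$. Separation gives a probability $\rho$ on $Z$ such that $a\cdot\bar\mu\le H$ for all these $a$, where $\bar\mu=\int\mu_x\,\d\rho$ and $H=\int h\,\d\rho$. The choice $a\equiv w'$ shows that $H>0$. By scaling, $w'a\cdot\bar\mu\le Ha\cdot\mu_0$ for every continuous $a\ge0$, so $(w'/H)\bar\mu\le\mu_0$. The measure $(w'/H)\rho$ then contradicts the hypothesis.

\emph{Step 3: all of $X$.} Suppose $\cp(X)>w'>w$. By Step~1 we can inductively choose finite unions $B_k$ of closed balls of radius $1/k$ such that $Z_k=B_1\cap\dots\cap B_k$ has $\cp(Z_k)>w'$. Every sequence $x_k\in Z_k$ has a subsequence converging to a point of $Z=\bigcap_kZ_k$, which is therefore compact and nonempty. Take $a$ from Step~2. The open set $\{x:a\cdot\mu_x>h(x)\}$ contains $Z$, so it contains some $Z_k$. Then $\cp(Z_k)\le w'$, a contradiction. Thus $\cp(X)\le w$, and Step~1 with $E_n=X$ gives the cover.
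\end{proof}

\subsection{Proof of Theorem \ref{thm:foc}}

\emph{The duality gap.} Let $(a,\lambda)$ be dual feasible, with slack $S(\mu,t):=a\cdot\mu-l_\lambda(\mu,t)\ge0$, and let $f$ be obedient. By \eqref{fubini}, for $t\in T^*$,
\begin{equation}
a\cdot\mu_0-\int V\,\d f=\int_{y<t}S\,\d f+\int_{A\times[0,t)}g_f\,\d\lambda+R_f(t).\label{gap}
\end{equation}
Since $U$ is nonincreasing in time,
\begin{equation}
R_f(t)\ge\int_{y\ge t}S(\mu,t)\,\d f+\int\big[V(\mu,y\wedge t)-V(\mu,y)\big]\,\d f.\label{tail}
\end{equation}
Assumption~\ref{ass:A} gives $\liminf_tR_f(t)\ge0$. Hence $a\cdot\mu_0\ge W$ for every dual feasible pair.

If \eqref{FOC}, \eqref{CS} and \eqref{TVC} hold, then \eqref{gap} gives $\int V\,\d f=a\cdot\mu_0\ge W$. So $f$ is optimal and the pair is a certificate.

Conversely, let $f$ be optimal and let the pair be a certificate. The left side of \eqref{gap} is zero. Together with \eqref{tail} and Assumption~\ref{ass:A}, this yields
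\begin{equation}
\lim\nolimits_t\Big[\int S(\mu,y\wedge t)\,\d f+\int_{A\times[0,t)}g_f\,\d\lambda\Big]=0.\label{zero}
\end{equation}
Both integrands are nonnegative, so \eqref{FOC} and \eqref{CS} follow. Then \eqref{gap} gives $R_f=0$ on $T^*$.

\emph{Existence of a certificate.} Add a constant to $V$ so that $V(\cdot,0)\ge0$. Take a minimizer $\lambda$ from Lemma~\ref{lem:dual}, and set $X=\Delta(\Theta)\times T^*$ and $h=\max\{l_\lambda,0\}$. Suppose $\int\mu\,\d\rho\le\mu_0$. Restrict $\rho$ to $\{l_\lambda>0,\ y\le t\}$, and pool the unused part of the prior into one belief that stops at date~$0$. The result lies in $\F_t$, and $l_\lambda(\cdot,0)\ge0$, so $\int_{y\le t}h\,\d\rho\le W$. By monotone convergence, Lemma~\ref{lem:price} applies with $w=W$.

Let $a$ be the resulting cover. Choose witnesses $K^{(i)}$ with errors $2^{-i}$, put $K_j=\bigcap_{i\ge j}K^{(i)}$, and redefine $a=\infty$ outside $\bigcup_jK_j$. This changes $a$ only on a $\mu_0$-null set.

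Fix $(\mu,t)\in X$ with $a\cdot\mu<\infty$. Then $\mu(K_j)\to1$. Given $\epsilon$, Assumption~\ref{ass:B} supplies a belief $\nu\le(1+\epsilon)\mu$, carried by some $K_j$, with $V(\nu,t)\ge V(\mu,t)-\epsilon$. Here $\|\nu-\mu\|\le2\epsilon$, and $(l_\lambda-V)(\cdot,t)$ is Lipschitz in total variation. Therefore
\[
(1+\epsilon)\,a\cdot\mu\ge a\cdot\nu\ge l_\lambda(\nu,t)\ge l_\lambda(\mu,t)-O(\epsilon).
\]
Letting $\epsilon\to0$ shows that $(a,\lambda)$ is dual feasible. Since $a\cdot\mu_0\le W$, it is a certificate.\qed

\section{Proof of Theorem \ref{thm:ode}}\label{app:B}

\subsection{Local inequalities and part (a)}

Call $(\mu,y)$ a \emph{contact} if $S(\mu,y)=0$, and call $(\alpha,s)$ \emph{binding} if $g_f(\alpha,s)=0$. By \eqref{FOC} and \eqref{CS}, these properties hold $f$-almost everywhere on $\{y\in T^*\}$ and $\lambda$-almost everywhere, respectively. At a contact, the inequality $S(\mu,t)\ge S(\mu,y)$ for $y\le t\in T^*$ rearranges to
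\begin{equation}
0\le\int_{A\times[y,t)}D(\mu,y;\alpha,s)\,\d\lambda\le[V+\Lambda(t)U](\mu,y)-[V+\Lambda(t)U](\mu,t).\label{contact}
\end{equation}
For a binding $(\alpha,s)$, put $\Psi(r):=\int_{y>r}D(\mu,y;\alpha,s)\,\d f$. Obedience at $r$ gives
\begin{equation}
\Psi(r)\ge U(m_r,r)-U(m_r,s)\quad\text{for all }r,\qquad\Psi(s)=0.\label{binding}
\end{equation}
Neither display uses Assumption~\ref{ass:C}.

Fix $t_1\in(0,\bar t)$, with constants $L$ and $\kappa$. It suffices to prove the theorem on $(0,t_1)$. Put $P=f(y>t_1)>0$ and $C_0=L(1+\Lambda(t_1))$. For dates in $[0,t_1]$, \eqref{contact} and \eqref{binding} give
\begin{equation}
\int_{A\times[y,t)}D\,\d\lambda\le C_0(t-y),\qquad
\int_{r<y\le s}D\,\d f\ge\kappa P(s-r),\qquad
\int_{s<y\le t}D\,\d f\le L(t-s).\label{three}
\end{equation}
The first inequality holds at contacts with $y\le t$. The other two hold at binding pairs with $r\le s\le t$.

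Let $\lambda_s$ be the restriction of $\lambda$ to $A\times\{s\}$, where $0<s<t_1$. Letting $t\downarrow s$ in the first inequality gives $\int D\,\d\lambda_s\le C_0(s-y)$ at contacts with $y\le s$. Integrating the second against $\lambda_s$ now gives
\[
\kappa P(s-r)\|\lambda_s\|\le C_0\int_{(r,s]}(s-y)\,\d F\le C_0(s-r)F((r,s)).
\]
Divide by $s-r$ and let $r\uparrow s$. Then $\lambda_s=0$.\qed

\subsection{Part (b)}

Let $n$ bound the rank and put $N=n+2$. Suppose $\Lambda$ has a singular part on $(0,t_1)$. We find $N$ nested intervals on which its average density grows geometrically. They produce an invertible $N\times N$ matrix of rank at most $n+1$.

\emph{Step 1: constants.} Take the Lebesgue decomposition of $F$ with respect to the singular part of $\Lambda$. By inner regularity there are a compact Lebesgue-null set $E\subset(0,t_1)$ and $K<\infty$ such that $\nu:=\Lambda|_E\ne0$ and $F|_E\le K\nu$. By (a), $\nu$ is atomless, so we may shrink $E$ until $F(E)<\kappa P/(4L)$.

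Put $c_0=\kappa P/2$ and $C=3C_0$. Choose $\beta\ge2$ so large that an $N\times N$ matrix is invertible whenever its diagonal entries equal~$1$, its entries below the diagonal lie in $[0,1+2C/c_0]$, and those above lie in $[0,4C(K+1)/(c_0\beta)]$. This is possible because the determinant tends uniformly to~$1$ as $\beta\to\infty$.

Choose $\eta>0$ so small that the open $\eta$-neighborhood $O$ of $E$ lies in $(0,t_1)$, that $F(O)<\kappa P/(4L)$, and that $\sigma:=F|_{O\setminus E}$ has mass less than $\|\nu\|/(3\beta^N)$. Finally, fix $d>\|\nu\|/\eta$.

\emph{Step 2: a base date.} Let $\mathcal M\nu(r)=\sup_{h>0}\nu((r,r+h])/h$ for $r\in\mathbb R$, and let $|\cdot|$ be Lebesgue measure. The Hardy--Littlewood inequality gives $|\{\mathcal M\sigma>d\}|\le3\|\sigma\|/d$. For the singular measure $\nu$, F.~Riesz's rising-sun argument gives
\[
|\{\mathcal M\nu>p\}|=\|\nu\|/p\qquad\text{for all }p>0.
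\]
Indeed, put $\psi(r)=\nu((-\infty,r])-pr$ and $\psi^*(r)=\max_{t\ge r}\psi(t)$. The function $\psi^*$ is $p$-Lipschitz. It is locally constant on the bounded open set $\{\mathcal M\nu>p\}=\{\psi^*>\psi\}$. Almost everywhere outside that set, its derivative equals $\psi'=-p$. Integrating over a large interval, at whose ends $\psi^*=\psi$, proves the identity.

Comparing the two measures, we find $r\notin E$ with $\mathcal M\nu(r)>\beta^Nd$ and $\mathcal M\sigma(r)\le d$.

\emph{Step 3: the intervals.} The ratio $\nu((r,r+h])/h$ is continuous in $h$ and vanishes for small $h$. For $i=1,\dots,N$, let $h_i$ be the first $h$ at which it equals $\beta^id$. Then $0=:h_0<h_1<\dots<h_N<\eta$. The interval $[r,r+h_N]$ meets $E$, so it lies in $O$. Define
\[
Y_i=(r,r+h_i],\qquad Z_j=\big(r+\max\{h_{j-1},h_j/2\},\ r+h_j\big).
\]
The choice of $r$ and of the $h_i$, together with $\beta\ge2$, gives
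\begin{equation}
F(Y_i)\le K\nu(Y_i)+\sigma(Y_i)\le(K+1)\beta^idh_i,\qquad\Lambda(Z_j)\ge\nu(Z_j)\ge\tfrac12\beta^jdh_j.\label{masses}
\end{equation}

\emph{Step 4: the matrix.} Let $k(\mu,\alpha)=D(\mu,r;\alpha,r)\ge0$. It differs from $D(\mu,y;\alpha,s)$ by at most $2Lh$ when $y,s\in[r,r+h]$. For contacts and binding pairs with dates in $Y_i$, \eqref{three} and the bound on $F(O)$ therefore give
\begin{equation}
\int_{A\times[y,r+h_i)}k\,\d\lambda\le Ch_i,\qquad
\int_{r<y\le s}k\,\d f\ge c_0(s-r),\qquad
\int_{s<y\le r+h_i}k\,\d f\le Ch_i.\label{frozen}
\end{equation}
Let $\bar\lambda_j$ be $\lambda$ restricted to $A\times Z_j$ and normalized to a probability. Define
\[
z_{ij}=\frac1{h_i}\int_{y\in Y_i}\int k\,\d\bar\lambda_j\,\d f .
\]
We bound these entries using $k\ge0$.
\begin{itemize}
\item Every $s\in Z_j$ has $s-r\ge h_j/2$. The second inequality in \eqref{frozen} gives $z_{jj}\ge c_0/2$.
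\item If $i<j$ and $y\in Y_i$, then $Z_j\subset[y,r+h_j)$. The first inequality, applied with index $j$, and \eqref{masses} give $z_{ij}\le2C(K+1)/\beta$.
\item If $i>j$, split $Y_i$ at $s\in Z_j$. The third inequality gives $z_{ij}\le(h_j/h_i)z_{jj}+C\le z_{jj}+C$.
\end{itemize}
Dividing column $j$ by $z_{jj}$ gives a matrix of the kind described in Step~1. So $(z_{ij})$ is invertible.

On the other hand, each function $\mu\mapsto\int k\,\d\bar\lambda_j$ equals $U(\mu,r)-w_j\cdot\mu$, where $w_j$ lies in the span of $\{u(\cdot,\alpha,r):\alpha\in A\}$. The columns of $(z_{ij})$ thus span at most $n+1<N$ dimensions. This is a contradiction.\qed

\subsection{Part (c)}

Let $f_t$ be the conditional law of $\mu$ given $y=t$. Apply Lebesgue's differentiation theorem to a countable dense subset of $C(A\times[0,t_1])$ containing the constant~$1$. By approximation, for almost every $t$ and all continuous $\phi$ simultaneously,
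\[
\frac{\d}{\d t}\int_{A\times[0,t)}\phi\,\d\lambda=\Lambda'(t)\int\phi(\alpha,t)\,\pi_t(\d\alpha).
\]
At such a date, if $(\mu,t)$ is a contact, then $S(\mu,\cdot)$ is differentiable and minimized at $t$. Hence
\begin{equation}
\Lambda'(t)\int D(\mu,t;\alpha,t)\,\pi_t(\d\alpha)=-\dot V(\mu,t)-\Lambda(t)\dot U(\mu,t).\label{d1}
\end{equation}

Next apply the differentiation theorem in the separable Banach space $C(A)$. For almost every $s$, the map $r\mapsto\int_{y\le r}D(\mu,y;\cdot,y)\,\d f$ has derivative $F'(s)\int D(\mu,s;\cdot,s)\,\d f_s$ at $s$, and $F(\{s\})=0$. Take such an $s$ and a binding $(\alpha,s)$. Since $|D(\mu,y;\alpha,s)-D(\mu,y;\alpha,y)|\le L|y-s|$, we obtain $\Psi'(s)=-F'(s)\int D(\mu,s;\alpha,s)\,\d f_s$.

As $r\to s$, $m_r\to m_s$ in total variation. The lower bound in \eqref{binding} therefore has derivative $\dot U(m_s,s)$ at $r=s$, where it touches $\Psi$. The two derivatives agree:
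\begin{equation}
F'(s)\int D(\mu,s;\alpha,s)\,f_s(\d\mu)=-\dot U(m_s,s).\label{d2}
\end{equation}

For almost every $t$ with $F'(t)>0$, $f_t$-almost every belief is a contact. For almost every $t$ with $\Lambda'(t)>0$, $\pi_t$-almost every action is binding. We may thus integrate \eqref{d1} against $F'(t)f_t$ and substitute \eqref{d2}. Dividing by $f(y>t)$ gives \eqref{ODE}.\qed

\section{Proofs for the Applications and the Counterexample}\label{app:C}

\subsection{Proof of Proposition \ref{prop:linear}}

Assumption~\ref{ass:B} holds by Lemma~\ref{lem:prim}. Suppose (i)--(iii) hold. Jensen's inequality gives $\Gamma(x)\le\Gamma\cdot\mu$, so $(\Gamma,\lambda)$ is dual feasible. By (ii), $\Gamma(x)=\Gamma\cdot\mu$ for $f$-almost every belief, and then (i) gives \eqref{FOC}. So $f$ is optimal by Theorem~\ref{thm:foc}.

Conversely, let $f$ be optimal. Take a certificate $(a,\lambda)$ and define $\Gamma(x)=\inf\{a\cdot\mu:\E_\mu[\theta]=x\}$. This function is convex and bounded below, and $l_\lambda(\cdot,t)\le\Gamma\le a$ for $t\in T^*$. So $(\Gamma,\lambda)$ is also a certificate, which gives (iii). Its slack is a sum of two nonnegative terms,
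\[
S(\mu,t)=[\Gamma\cdot\mu-\Gamma(x)]+[\Gamma(x)-l_\lambda(x,t)].
\]
Now \eqref{FOC} gives (i), and \eqref{zero} gives (ii).\qed

\subsection{Proof of Proposition \ref{prop:window}}

Take a certificate and a contact $(\mu',y')$ with $y'\le s$. Apply \eqref{contact} at dates decreasing to $y'$. Since $\dot U\le0$ and $\Lambda$ is nondecreasing, this gives $[\dot V+\Lambda(t)\dot U](\mu',y')\le0$. Concavity and the hypotheses then give $[\dot V+\Lambda(t)\dot U](\mu,y)<0$ for all $\mu$ and all $y\ge t$. By Theorem~\ref{thm:foc} and dual feasibility at $t$,
\[
0=R_f(t)\ge\int_{y\ge t}\big([V+\Lambda(t)U](\mu,t)-[V+\Lambda(t)U](\mu,y)\big)\,\d f .
\]
The integrand vanishes at $y=t$ and is positive for $y>t$. Hence $f(y>t)=0$.\qed

\subsection{Proof of Proposition \ref{prop:cantor}}

\emph{A tree of intervals.} All intervals in the tree have the form $(p,q]$. Start from $(0,1]$ with label~$2$. Split every interval $J$ with label $d(J)\ge2$ into its left two thirds, labeled $d(J)/2$, and its right third, labeled $2d(J)$. Intervals labeled~$1$ are terminal. Let $E$ be the set of points of $(0,1]$ that lie in no terminal interval. Every interval of the tree begins with a terminal interval, so each $E\cap J$ is compact and relatively open in $E$.

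Let $\nu$ be the atomless measure that satisfies $\nu(J)=d(J)|J|$ and is Lebesgue measure on terminal intervals. Every split moves mass to the right. Hence, for $t\in J=(p,q]$,
\begin{equation}
\nu((p,t])\le d(J)(t-p),\qquad\nu((t,q])\ge d(J)(q-t).\label{tilt}
\end{equation}
Along a branch, $\log_2d$ is a random walk absorbed at~$0$. It rises with probability $1/3$ under Lebesgue measure and with probability $2/3$ under $\nu/2$. Therefore $|E|=0$, $\nu(E)=2-1=1$, and the labels tend to infinity at $\nu$-almost every point of $E$.

\emph{The agent.} Let $\Theta=(0,1]\cup\{\circ,\dagger\}$. The prior is proportional to $\nu+\delta_\circ+\delta_\dagger$, and we omit the normalizing factor $1/4$. Let $A=E\cup\{0\}$.

For $0<\theta<\alpha$, let $k(\theta,\alpha)=1/d(J)$, where $J$ is the largest interval of the tree that contains $\theta$ but not $\alpha$. For $\theta\ge\alpha$, let $k(\theta,\alpha)=0$. On the $\nu$-null set of $\theta\in E$ whose labels do not tend to infinity, reset $k(\theta,\cdot)=0$. Finally, let $k(\circ,\alpha)=0$ and $k(\dagger,\alpha)=1-\alpha$. For $\theta\in(0,1]$, the function $k(\theta,\cdot)$ is locally constant away from $\theta$ and tends to~$0$ at $\theta$ if $\theta\in E$. So every $k(\theta,\cdot)$ is continuous on $A$. Each has minimum~$0$, because $0,1\in A$.

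Let $f$ reveal each $\theta\in(0,1]$ at date $\theta$, reveal $\circ$ at a uniformly distributed date, and reveal $\dagger$ at date~$1$. The mass remaining at $t<1$ is $P(t)=\nu((t,1])+2-t\in[1,4]$. Put
\[
\chi(t)=\int_0^t\frac{\d s}{P(s)},\qquad u(\theta,\alpha,t)=-k(\theta,\alpha)-\chi(t).
\]
The expected delay cost after $t$ is $\int_t^1P\,\d\chi=1-t$. So for $t<1$,
\[
g_f(\alpha,t)=\int_{(t,1]}k(\theta,\alpha)\,\nu(\d\theta)+t-\alpha .
\]
For $\alpha\in E$, the interval $(0,\alpha)$ is partitioned by the left siblings $J$ of the tree intervals containing $\alpha$. On each of them, $k(\cdot,\alpha)=1/d(J)$ $\nu$-almost everywhere. By \eqref{tilt}, the integral is at least $(\alpha-t)^+$. Thus $f$ is obedient, and $g_f(s,s)=0$ for $s\in E$. The same bound at $t=0$ shows that every action loses at least $\alpha+(1-\alpha)=1$ at the prior, so $I>0$.

\emph{The principal.} Let $\lambda$ be the image of $\nu|_E$ under $s\mapsto(s,s)$. Then $\Lambda$ is nonconstant, continuous and singular. Put
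\[
H(t)=\int_0^t\Lambda(s)\,\d\chi(s),\qquad N_\theta(t)=\int_{E\cap[0,t)}k(\theta,s)\,\nu(\d s).
\]
For $\theta\in(0,1]$, the actions above $\theta$ lie in the disjoint right siblings $J^+$ of the tree intervals $J$ containing $\theta$. On $J^+$ we have $k(\theta,\cdot)\le1/d(J)=4/d(J^+)$. By \eqref{tilt}, $N_\theta(t)\le4(t-\theta)^+$. Define $V(\mu,t)=v(\cdot,t)\cdot\mu$, where
\[
v(\theta,t)=H(t)-4(t-\theta)^+\quad\text{for }\theta\in(0,1],\qquad v(\circ,t)=v(\dagger,t)=H(t).
\]
Assumption~\ref{ass:C} holds by construction, and Assumptions~\ref{ass:A} and~\ref{ass:B} hold by Lemma~\ref{lem:prim}.

\emph{Verification.} In every state, $l_\lambda(\delta_\theta,t)=v(\theta,t)-H(t)+N_\theta(t)$. Let $a(\dagger)=N_\dagger(1)$ and $a=0$ elsewhere. Then $l_\lambda(\delta_\theta,t)\le a(\theta)$, with equality at the dates when $f$ reveals $\theta$. Since $l_\lambda(\mu,t)\le\int l_\lambda(\delta_\theta,t)\,\d\mu$, the pair is dual feasible. It satisfies \eqref{FOC} and \eqref{CS}, and \eqref{TVC} follows because $f\in\F_1$. So $f$ is optimal.

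Let $(\tilde a,\tilde\lambda)$ be any certificate. By Theorem~\ref{thm:foc} it satisfies \eqref{FOC} with $f$. Therefore
\[
l_{\tilde\lambda}(\delta_\circ,t)=\int_0^t\big(\Lambda(s)-\tilde\Lambda(s)\big)\,\d\chi(s)
\]
equals $\tilde a(\circ)$ for almost every $t$. Hence $\tilde\Lambda=\Lambda$ almost everywhere, and everywhere by left-continuity.\qed

\end{document}
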